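# Optimal Routing for Average Precision in Hybrid-Quantum Credit Card Fraud Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which transactions a hybrid fraud detector should send to a slow quantum expert when the objective is average precision (AP) and quantum time is limited. Chaves et al. showed experimentally that a heuristic gate can raise AP while routing only a few percent of transactions. We solve the underlying routing problem exactly. Once scores are recalibrated after routing, AP is concave in the router. The optimal routers are index rules built from a single convex potential, and for finitely many score values one linear program finds the optimum to any accuracy. In the worst case, the gate of Chaves et al. and the $F_\beta$-optimal router obtain a vanishing fraction of the optimal AP, and no local priority rule guarantees more than one half. With $K$ possible score pairs and $m$ expected frauds in the training set, our router has regret $O(\sqrt{K/m})$ at any class imbalance, and this rate is minimax optimal. All results are mathematical, and no experiments are reported.

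## 1 Introduction

Card fraud is rare, and each false alarm has a cost. Detectors are therefore judged by their precision–recall curve, usually summarized by AP. Quantum classifiers may complement classical ones, but current hardware is too slow to examine every payment.

Chaves et al. [1] address this with a mixture of experts. A gate estimates the probability that a quantum–classical model is right where XGBoost is wrong, and it calls the quantum model when this probability exceeds a threshold. On European card data they report an AP of $0.793\pm0.085$, against $0.770\pm0.096$ for XGBoost. Between 1% and 3% of transactions are routed, which adds 7 to 21 minutes per holdout set. The gate carries no guarantee, and they leave the search for a better one open.

Optimal routing is well understood for losses that add over samples: one ranks inputs by the expected benefit of a call [2, 3]. Calibrate-Then-Delegate adds finite-sample budget control to a ranking of this kind [4], and QSTAR routes low-confidence inputs to a quantum model [5]. Optimal screening has been characterized for a fixed allocation capacity [6]. Closest to our work, [7] optimizes the $F_\beta$ score under a budget and recalibrates after routing. These optimality results concern an additive loss or a single operating point. AP depends on all thresholds at once, so the value of one call depends on which other transactions are routed. We know of no earlier solution for AP.

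We make three contributions.

1. **The optimal router.** We characterize the AP-optimal routers for every distribution and budget, and we compute them by linear programming (Theorems 1 and 2). The architecture of [1] is one of the systems over which we optimize, so the optimum matches or exceeds its AP at the same cost.
2. **Separation from existing routers.** The gate of [1] can have AP at most $4\varepsilon$ where the same budget allows $1-\varepsilon$. The $F_\beta$-optimal router also loses an unbounded factor, and the best guarantee of any local priority rule is exactly $1/2$ (Theorem 3).
3. **The minimax learning rate.** The router can be learned with AP regret of order $\sqrt{K/m}$, and no method has a better worst-case rate (Theorem 4).

Section 2 develops the router and Section 3 proves the comparisons and learning bounds. Sections 4 and 5 discuss limitations and open questions.

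## 2 Theoretical background and methodology

Our starting point combines known ideas. Ranking by the posterior probability gives the best precision–recall curve [8]. Eban et al. [9] write AP as an integral of recall over precision levels, with one Lagrange multiplier per level, in order to train a scorer. The minimum formula in Lemma 1 is, up to a factor $p$, the formula for the buffered probability of exceedance, which is known to be concave under mixtures [10]. Linearizing a concave metric at its optimum is a standard technique for metrics of a confusion matrix [11]. We prove the forms that we need.

### 2.1 Quantum Model

The trained experts are held fixed. A transaction is a random triple $(W,Z,Y)$ on standard Borel spaces:

- $Y\in\{0,1\}$ indicates fraud, with prevalence $\pi=P(Y=1)\in(0,1)$;
- $W$ is the summary produced by the classical stage, such as the XGBoost score and the output of an existing gate;
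- $Z$ is what the quantum expert would return if called.

There is a finite set $\mathcal A$ of actions. Action $a$ reveals a function $Z_a$ of $(W,Z)$ and has a bounded expected cost $c_a(W)\ge0$. Action $0$ is free and reveals nothing. We write
$$\eta_a=P(Y=1\mid W,Z_a).$$

The setting of [1] is the *binary case*: $\mathcal A=\{0,1\}$, $Z_1=Z$ and $c_1=1$. Larger action sets describe a choice among circuits or numbers of shots.

### 2.2 Combined Model

**Mixture of experts.** A *router* $x$ draws the action $A=a$ with probability $x_a(W)$, independently of $(Z,Y)$ given $W$. It is *feasible* for a budget $b>0$ if
$$C(x)=E\sum_a x_a(W)c_a(W)\le b.$$
In the binary case, $C(x)$ is the routed fraction. A *system* is a router together with a score computed from $(W,A,Z_A)$. The *posterior score* is $\eta=\eta_A=P(Y=1\mid W,A,Z_A)$.

**Average precision.** Ties are broken by an independent uniform variable. Let $G(q)$ be the probability that a transaction is fraudulent and lies in the top fraction $q$ of the ranking. Then $G$ is nondecreasing and 1-Lipschitz, with $G(0)=0$ and $G(1)=\pi$. For $g\in(0,\pi)$, let $q(g)$ be the least $q$ with $G(q)=g$, and put $\operatorname{prec}(g)=g/q(g)$. Define
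$$
\Phi:=\pi\,\mathrm{AP}=\int_0^\pi \operatorname{prec}(g)\,dg=\int_0^1\frac{G}{q}\,dG=\frac{\pi^2}{2}+\frac12\int_0^1\frac{G(q)^2}{q^2}\,dq. \tag{1}
$$
The last equality is integration by parts. We write $\mathrm{AP}^*(b)$ for the supremum of AP over all systems with a feasible router.

For the posterior score, $G(q)=\int_0^q\eta^\downarrow$, where $\eta^\downarrow$ is the decreasing rearrangement of $\eta$. Thus $G$ is concave and $G(q)/q\ge\eta^\downarrow(q)$. Hardy's inequality [12] states that $\|q^{-1}\int_0^q f\|_2\le2\|f\|_2$. Applying it and Cauchy–Schwarz to $\Phi=\int (G/q)\,\eta^\downarrow dq$ gives
$$
E\eta^2\le\Phi\le2E\eta^2. \tag{2}
$$

**Recall at fixed precision.** An *alert rule* is a $[0,1]$-valued function $\alpha$ of $(W,A,Z_A)$. It flags mass $N=E\alpha$ and detects fraud mass $T=E[\alpha\eta]$. For a router $x$ and $0\le t<p\le1$, put
$$
R_x(p)=\sup\{T:T\ge pN\},\qquad V_x(t)=E(\eta-t)_+,\qquad f_x(p,t)=\frac{p\,V_x(t)}{p-t}.
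$$
Both $V_x$ and $f_x$ are linear in $x$. Let $\sigma_x=\operatorname{ess\,sup}\eta$, so that $\sigma_x\ge\pi$.

**Lemma 1.**

*(i) For $p\neq\sigma_x$ we have $R_x(p)=\min_{0\le t<p}f_x(p,t)$. For $p<\sigma_x$, the least minimizer $t_x(p)$ is the only one, except for countably many $p$. For $p>\sigma_x$, the value $t_x(p)=\sigma_x$ is a minimizer.*

*(ii) Every system with router $x$ satisfies $\pi\,\mathrm{AP}\le\Phi(x):=\int_0^1R_x(p)\,dp$, with equality for the posterior score.*

*Proof.* (i) If $T\ge pN$, then
$$(1-t/p)\,T\le T-tN=E[\alpha(\eta-t)]\le V_x(t).$$
Hence $R_x(p)\le f_x(p,t)$ for all $p$ and $t$. For $p>\sigma_x$, both sides vanish at $t=\sigma_x$.

Let $p<\sigma_x$ and put $e(t)=E[\eta\mid\eta>t]$, which is nondecreasing and right-continuous. The function $f_x(p,\cdot)$ is locally Lipschitz, tends to infinity as $t\uparrow p$, and has right derivative
$$p\,P(\eta>t)\,\frac{e(t)-p}{(p-t)^2}.$$
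Its least minimizer is therefore $t=\min\{t'\ge0:e(t')\ge p\}$, which is below $p$. This minimizer is unique unless $e$ equals $p$ on an interval, and that happens for only countably many $p$.

If $t=0$, the rule $\mathbf 1\{\eta>0\}$ has precision at least $p$ and $T=\pi=f_x(p,0)$. If $t>0$, then $E[\eta\mid\eta\ge t]\le p\le e(t)$. Flagging $\{\eta>t\}$ and a suitable fraction of $\{\eta=t\}$ then gives $T=pN$ and $T-tN=V_x(t)$. Hence $T=f_x(p,t)$.

(ii) By (1), $\pi\,\mathrm{AP}=\int_0^1|\{g:\operatorname{prec}(g)\ge p\}|\,dp$. If $\operatorname{prec}(g)\ge p$, then $g\le R_x(p)$, which proves the inequality. For the posterior score, the rule found in (i) flags an initial segment of the ranking, and $G(q)/q$ is nonincreasing. So $\operatorname{prec}(g)\ge p$ for every $g<R_x(p)$. ∎

The upper bound in (ii) also holds, by the same argument, under the software convention that credits each tied block with the precision at its end.

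### 2.3 Optimal router

A *schedule* is a measurable function $t$ with $0\le t(p)<p$. It defines a convex potential and an index for each action:
$$
\psi_t(s)=\int_0^1\frac{p\,(s-t(p))_+}{p-t(p)}\,dp\in[0,\infty],\qquad I^t_a(w)=E[\psi_t(\eta_a)\mid W=w].
$$
Lemma 1 assigns to each router $x$ its own schedule $t_x$, which lists the alert threshold for each precision level.

**Theorem 1.** *Fix any distribution and any $b>0$.*

*(a) $\Phi(x)$ is concave in $x$. The supremum $\mathrm{AP}^*(b)$ is attained, and it is concave and nondecreasing in $b$.*

*(b) For every schedule $t$ and every price $\lambda\ge0$,*
$$
\pi\,\mathrm{AP}^*(b)\le\lambda b+E\max_a\{I_a^t(W)-\lambda c_a(W)\}. \tag{3}
$$

*(c) A feasible router $x$ is optimal if and only if there is $\lambda\ge0$ such that $\lambda(b-C(x))=0$ and, almost surely, $x$ uses only actions that maximize $I_a^{t_x}(W)-\lambda c_a(W)$. In that case (3) is an equality for $(t_x,\lambda)$.*

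In the binary case, the optimal router thus calls the quantum expert when
$$
E[\psi(\eta_1)\mid W]-\psi(\eta_0)>\lambda,
$$
and it may randomize at equality. Here $\psi=\psi_{t_x}$ is determined by the ranking that the router itself produces. Part (c) shows that every such self-consistent rule is globally optimal. Part (b) certifies how far any deployed system is from the optimum.

*Proof.* Put $\Lambda_t(x)=\int_0^1f_x(p,t(p))\,dp$. By Tonelli's theorem, $\Lambda_t(x)=E\sum_ax_a(W)I_a^t(W)$. Lemma 1 gives
$$
\Phi(x)\le\Lambda_t(x)\ \text{ for all }t,\qquad \Phi(x)=\Lambda_{t_x}(x). \tag{4}
$$

*Part (a).* By (4), $\Phi$ is a minimum of linear functionals, so it is concave. Since $C$ is linear, $\mathrm{AP}^*$ is concave in $b$, and it is clearly nondecreasing.

Feasible routers form a bounded, closed, convex subset of $L^2(P_W)^{\mathcal A}$. A maximizing sequence therefore has a subsequence $x^k$ converging weakly to a feasible $x$. Then $V_{x^k}(t)\to V_x(t)$ for each $t$. For $p\ne\sigma_x$ it follows that
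$$\limsup_k R_{x^k}(p)\le f_x(p,t_x(p))=R_x(p).$$
Since $R\le\pi$, the reverse Fatou lemma shows that $x$ is optimal.

*Part (b).* For feasible $x$, (4) gives $\Phi(x)\le\Lambda_t(x)+\lambda(b-C(x))$. This is at most the right side of (3).

*Part (c), sufficiency.* Under the stated conditions, the right side of (3) equals $\Lambda_{t_x}(x)=\Phi(x)$.

*Part (c), necessity.* Let $x$ be optimal and $x'$ feasible, and write $\sigma=\sigma_x$. For $\delta\in(0,1)$ set
$$x^\delta=(1-\delta)x+\delta x',\qquad D_\delta(p)=\frac{R_{x^\delta}(p)-R_x(p)}{\delta}.$$
By Lemma 1(i), $D_\delta\ge R_{x'}-R_x\ge-\pi$ almost everywhere. Optimality gives $\int D_\delta\le0$. Letting $\delta\downarrow0$ along a sequence, Fatou's lemma gives
$$
\int_0^1\liminf D_\delta(p)\,dp\le0. \tag{5}
$$

We claim that, for almost every $p$,
$$
\liminf D_\delta(p)\ge f_{x'}(p,t_x(p))-f_x(p,t_x(p)). \tag{6}
$$

First let $p<\sigma$ have a unique minimizer, and let $t_\delta$ minimize $f_{x^\delta}(p,\cdot)$. Then
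$$(1-\delta)f_x(p,t_\delta)\le R_{x^\delta}(p)\le f_{x^\delta}(p,t_x(p))\to R_x(p).$$
The function $f_x(p,\cdot)$ is continuous and diverges at $p$, so uniqueness forces $t_\delta\to t_x(p)$. Moreover,
$$R_{x^\delta}(p)\ge R_x(p)+\delta\,[f_{x'}(p,t_\delta)-f_x(p,t_\delta)].$$
This proves (6) for such $p$.

For $p>\sigma$ we have $D_\delta(p)\ge0$. If $\sigma_{x'}\le\sigma$, the right side of (6) is zero, and the claim follows.

It remains to exclude $\sigma_{x'}>\sigma$. In that case choose $\sigma'\in(\sigma,\sigma_{x'})$, and let $\rho>0$ be the probability under $x'$ that $\eta\ge\sigma'$. Fix $p\in(\sigma,\sigma')$ and $\kappa\in(0,\sigma)$.

- For $t\le\sigma-\kappa$, we have $f_{x^\delta}(p,t)\ge(1-\delta)V_x(\sigma-\kappa)$, which stays positive as $\delta\to0$.
- For $t>\sigma-\kappa$, the ratio $(\sigma'-t)/(p-t)$ increases in $t$, so
$$f_{x^\delta}(p,t)\ge\delta\rho\,p\,\frac{\sigma'-t}{p-t}\ge\frac{\delta\rho\,\sigma(\sigma'-\sigma)}{p-\sigma+\kappa}.$$

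Letting $\delta\to0$ and then $\kappa\to0$ gives $\liminf D_\delta(p)\ge\rho\sigma(\sigma'-\sigma)/(p-\sigma)$. This has infinite integral near $\sigma$, contradicting (5). The claim is proved.

By (5) and (6), $x$ maximizes the linear functional $\Lambda=\Lambda_{t_x}$ over feasible routers. Each $I_a^{t_x}$ is integrable, because playing $a$ with a small constant probability, and $0$ otherwise, is feasible.

The function $v(b')=\sup\{\Lambda(x'):C(x')\le b'\}$ is therefore finite, concave and nondecreasing on $[0,\infty)$. Let $\lambda\ge0$ be a supergradient at $b$. Every router $x'$ then satisfies
$$\Lambda(x')-\lambda C(x')\le\Lambda(x)-\lambda b.$$
Taking $x'=x$ gives $\lambda(b-C(x))=0$. Hence $x$ maximizes $\Lambda-\lambda C$ over all routers, which is the stated pointwise condition. ∎

**Adaptive shots.** Theorem 1 also determines when to stop measuring. Let $Z$ be a finite sequence of one-bit outcomes $B_1,B_2,\dots$ that are independent and identically distributed given the transaction. Let shot $i$ cost $d_i$, and take the stopping rules as actions. After $i$ shots with $o$ ones, the posterior $\eta(w,i,o)$ and the law of the next bit depend only on $(w,i,o)$. The maximization in (c) is then the backward recursion
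$$
U_i(w,o)=\max\big\{\psi(\eta(w,i,o)),\ -\lambda d_{i+1}+E[U_{i+1}(w,o+B_{i+1})\mid w,i,o]\big\},
$$
with only the first option available after the last shot.

### 2.4 Router training

Suppose that $(W,Z)$ takes at most $K$ values, as it does after binning the scores. Put
$$\nu_{waz}=P(W=w,Z_a=z),\qquad \mu_{waz}=P(W=w,Z_a=z,Y=1).$$
For an integer $J\ge1$, consider the linear program
$$
\begin{aligned}
\text{maximize}\quad&\frac1J\sum_{j=1}^J\sum_{w,a,z}\mu_{waz}\,y_{jwaz}\\
\text{subject to}\quad&\sum_{w,a,z}\Big(\mu_{waz}-\frac jJ\,\nu_{waz}\Big)y_{jwaz}\ge0\quad(j=1,\dots,J),\\
&0\le y_{jwaz}\le x_a(w),\qquad\sum_ax_a(w)=1,\qquad C(x)\le b.
\end{aligned}\tag{7}
$$

**Theorem 2.** *Program (7) has at most $(J+1)|\mathcal A|K$ variables. Any optimal $x$, used with the posterior score, has AP at least $\mathrm{AP}^*(b)-1/J$.*

*Proof.* Fix $x$ and write $y_{jwaz}=x_a(w)\alpha_j(w,a,z)$. Each $\alpha_j$ then ranges over the alert rules of precision at least $j/J$. So the best objective value for this $x$ is $J^{-1}\sum_jR_x(j/J)$. Since $R_x$ is nonincreasing with values in $[0,\pi]$, this sum lies in $[\Phi(x)-\pi/J,\Phi(x)]$. Lemma 1(ii) completes the proof. ∎

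Exchanging the objective and the budget constraint minimizes quantum time for a target AP, again with AP accuracy $1/J$.

In [1], higher precision came with lower recall than XGBoost. The posterior score need not make this trade. Every alert rule based on $W$ alone remains available in the definition of $R_x$. So at each precision level our system has at least the recall of the classical expert.

## 3 Performance guarantees

### 3.1 Comparison with existing routers

We work in the binary case. To favour the competing routers, we give them exact knowledge of the distribution and let them use the posterior score.

The *type* of $w$ is the conditional law of $(Z,Y)$ given $W=w$. A *local rule* assigns to each type a real priority, which may also depend on $\pi$ and $b$. It routes with a probability that is a nondecreasing function of the priority. This function may depend on the whole distribution, subject to the budget.

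With calibrated experts, local rules include confidence thresholds [5], expected gains in any fixed per-sample loss [2, 3], and the delegation value of [4]. The *Brier rule* is the local rule that spends the budget in decreasing order of $\operatorname{Var}(\eta_1\mid W)$.

**Theorem 3.**

*(a) For each $\varepsilon\in(0,1/4)$ there is a distribution with calibrated experts and a budget $b$ such that $\mathrm{AP}^*(b)\ge1-\varepsilon$, while the gate of [1], at any threshold, either has AP at most $4\varepsilon$ or costs at least $b/\varepsilon$.*

*(b) For each $\beta>0$ and $\varepsilon>0$ there is an instance on which every $F_\beta$-optimal feasible router has AP at most $\varepsilon\,\mathrm{AP}^*(b)$.*

*(c) The Brier rule always has AP at least $\frac12\mathrm{AP}^*(b)$. For every local rule and every $\varepsilon>0$, there is an instance on which the rule has AP at most $(\frac12+\varepsilon)\mathrm{AP}^*(b)$.*

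**Table 1.** Worst-case fraction of the optimal AP obtained at the same budget.

| Router | Guaranteed fraction |
|---|---|
| Gate of [1] | 0 |
| $F_\beta$-optimal router | 0 |
| Best local rule | 1/2 |
| This work (Theorem 1) | **1** |

*Proof of (a).* Let $b=\varepsilon^2/2$, and let $W$ identify one of three cells:

- cell 1 has mass $b$ and fraud rate $\varepsilon$;
- cell 2 has mass $b/\varepsilon$ and fraud rate $\varepsilon^3$;
- cell 3 has the remaining mass and no fraud.

The classical expert outputs $\eta_0$ and the quantum expert outputs $Y$. The prevalence is $\pi=b\varepsilon(1+\varepsilon)<\varepsilon^3$. Routing cell 1 costs $b$ and places a fraction $1/(1+\varepsilon)$ of the frauds first. So $\mathrm{AP}^*(b)\ge1-\varepsilon$.

In [1], each expert is thresholded so as to maximize Youden's index, the true positive rate minus the false positive rate. For a rule $\alpha$ based on $W$, this index equals $E[\alpha(\eta_0-\pi)]/(\pi(1-\pi))$. The classical expert therefore flags exactly cells 1 and 2, while the quantum expert makes no errors.

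The gate is the probability that the quantum expert is right and the classical one wrong. It equals $1-\varepsilon$ on cell 1 and $1-\varepsilon^3$ on cell 2. If any of cell 1 is routed, then so is all of cell 2, at cost $b/\varepsilon$. Otherwise $E\eta^2\le b\varepsilon^2+b\varepsilon^2$, and (2) gives AP at most $4\varepsilon$.

*Proof of (b).* Let $s>0$ be small, $b=1/4$ and $\pi=bs^2$. Cells 1 and 2 each have mass $b$.

- Cell 1 holds a fraction $s^{3/2}$ of the frauds, and a call reveals $Y$.
- Cell 2 holds a fraction $s$ of the frauds. A call marks a subset of mass $\pi$ containing all of them, on which the posterior is $s$.
- Cell 3 holds the remaining frauds, and a call reveals nothing.

Apart from the revealed frauds and the marked subset, every posterior is at most $s^2$.

Since $F_\beta=(1+\beta^2)T/(\beta^2\pi+N)$, we have $F_\beta\ge s$ exactly when
$$E[\alpha((1+\beta^2)\eta-s)]\ge\beta^2s\pi.$$
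Let $r_1,r_2$ be the routing probabilities of cells 1 and 2, so that $r_1+r_2\le1$. For small $s$, the left side is at most
$$r_1(1+\beta^2)s^{3/2}\pi+r_2\beta^2s\pi.$$
Thus, for small $s$, $F_\beta\ge s$ requires $r_2=1$, and flagging the marked subset attains it. Every $F_\beta$-optimal router therefore has $r_2=1$ and $r_1=0$.

Such a router has $E\eta^2\le2s^2\pi$, so its AP is at most $4s^2$ by (2). Routing cell 1 instead gives AP at least $s^{3/2}$. The ratio is at most $4\sqrt s$, which tends to zero.

*Proof of (c).* We have $E\eta^2=E\eta_0^2+E[x_1(W)\operatorname{Var}(\eta_1\mid W)]$. So the Brier rule maximizes $E\eta^2$ over feasible routers, and the first claim follows from (2).

For the second claim, fix $\theta\in(0,1)$, an integer $L$, a budget $b\le1/4$, and $0<u\le\theta^{2L}/4$. Put $\pi=u\theta^{-L}$. For $\ell=1,\dots,L$, define type $\ell$ by
$$P(Z=\theta^\ell)=u\theta^{-2\ell},\qquad Z=0\text{ otherwise},\qquad P(Y=1\mid Z)=Z.$$
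Its fraud rate is $u\theta^{-\ell}\le\pi$, and it has $EZ^2=u$.

Let $\ell^*$ be a type to which the rule gives highest priority among these, at $(\pi,b)$. Give each type mass $b/L$, and give $\ell^*$ an additional mass $1/2$. Put the remaining mass in a cell where $Z$ is uninformative, and choose its fraud rate so that the prevalence is $\pi$. This rate lies in $[0,4\pi]$.

*Lower bound on the optimum.* Route mass $b/L$ of every type. Score routed transactions by $Z$ and all others by zero. The block with score $\theta^\ell$ has fraud mass $(ub/L)\theta^{-\ell}$. Throughout this block, the precision is at least
$$
\frac{\sum_{i\le\ell}\theta^{-i}}{\sum_{i\le\ell}\theta^{-2i}}=\frac{\theta^\ell(1+\theta)}{1+\theta^\ell}\ge\theta^\ell(1+\theta)(1-\theta^\ell).
$$
Summing over $\ell$ gives
$$
\pi\,\mathrm{AP}^*(b)\ge ub\,(1+\theta)\Big(1-\frac1{L(1-\theta)}\Big). \tag{8}
$$

*Upper bound for the rule.* Type $\ell^*$ has mass at least $1/2$, so it is routed with probability at most $2b$. By monotonicity, the same bound holds for the other $L-1$ types. Their total routed mass is therefore at most $2b^2$.

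Write $\eta=\eta'+\eta''$, where $\eta'$ equals $\eta$ on routed transactions of type $\ell^*$ and is zero elsewhere. Let $G_1$ and $G_2$ be the integrals of the decreasing rearrangements of $\eta'$ and $\eta''$. Then $G\le G_1+G_2$.

We have $G_1(q)=\theta^{\ell^*}\min(q,y)$ for some $y\le ub\,\theta^{-2\ell^*}$. Hence $\|G_1/q\|_2^2\le2y\theta^{2\ell^*}\le2ub$. Also $E\eta''^2\le2b^2u+16\pi^2$. By (1) and Hardy's inequality,
$$
2\Phi\le\pi^2+\Big(\sqrt{2ub}+2\sqrt{2b^2u+16\pi^2}\Big)^2 .
$$
As $u\to0$ we have $\pi^2/u\to0$. So $\Phi\le ub\,[(1+2\sqrt b)^2+o(1)]$, uniformly in $\ell^*$.

Compare this with (8). Choosing in turn $\theta$ near 1, $L$ large, $b$ small and $u$ small makes the ratio at most $\frac12+\varepsilon$. ∎

Part (a) shows why the gate of [1] can fail. Among flagged transactions, it prefers those most likely to be false alarms. These already sit low in the ranking, where a correction changes AP very little.

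### 3.2 Learning from data

For a fixed classifier, the number of positive examples is known to govern statistical error under imbalance [13]. The same is true asymptotically for estimating the AP of a fixed score [14]. We need a finite-sample bound that covers all routers at once.

Assume that the costs and the law of $W$ are known, so that feasibility can be checked. Estimating the law of $W$ requires neither labels nor quantum calls. Write $H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$ for the squared Hellinger distance. A subscript indicates the law under which a quantity is computed.

Given an estimate $\hat P$ of the law of $(W,Z,Y)$, an *$\varepsilon$-optimal plug-in system* uses the $\hat P$-posterior score. Its router is feasible and maximizes AP under $\hat P$, among feasible routers, to within $\varepsilon$. The *regret* of a system is $\mathrm{AP}^*(b)$ minus its AP under the true law $P$.

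**Theorem 4.**

*(a) For any $\hat P$, an $\varepsilon$-optimal plug-in system has regret at most $8H(P,\hat P)/\sqrt\pi+2\varepsilon$.*

*(b) Let $(W,Z)$ take at most $K$ values. Let $\hat P$ be the empirical law of $n$ independent records, and put $m=n\pi$. The system obtained from (7) has expected regret at most $12\sqrt{K/m}+2/J$.*

*(c) In the binary case, let $3\le K\le m$, $\pi\le1/2$ and $b\ge2\pi$. Every learning method has expected regret at least $\sqrt{K/m}/700$ on some distribution with these parameters.*

Part (a) allows continuous scores and any fitted model of $(Z,Y)$ given $W$. For such a model, $H^2$ is at most the excess log loss. The condition $b\ge2\pi$ in (c) holds in [1], where $\pi\approx0.17\%$ and at least about 1% of transactions are routed.

The upper bounds rest on the following stability property.

**Lemma 2.** *Let a system use the posterior score of a law $Q$, and suppose $H(Q,Q')\le h\le\sqrt{\pi_Q}$. Then this system satisfies*
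$$\Phi_{Q'}\ge\Phi_Q-4h\sqrt{\pi_Q}+3h^2.$$

*Proof.* Put $r=\sqrt{\pi_Q}$. Order transactions by score and then by the tie-breaking variable. For an initial segment $S$ of this order, let
$$v_Q(S)=\big(\sqrt{Q(S,Y=1)},\ \sqrt{Q(S,Y=0)}\big).$$
The system applies the same randomization under both laws, and Hellinger distance contracts under randomization. So $\|v_Q(S)-v_{Q'}(S)\|\le h$. In particular, $\sqrt{\pi_{Q'}}\ge r-h$.

The precision of $S$ is $\cos^2\phi$, where $\phi$ is the angle between its vector and the first axis. If both vectors are nonzero, the two precisions differ by at most
$$|\cos^2\phi-\cos^2\phi'|\le|\sin(\phi-\phi')|\le h/\|v_{Q'}(S)\|.$$

Fix $0<u<r-h$, and let $S$ be a segment of $Q'$-mass $q_{Q'}(u^2)$. Its fraud mass is $u^2$ under $Q'$, and hence at most $(u+h)^2<\pi_Q$ under $Q$. Since $G_Q$ is concave, the $Q$-precision of $S$ is at least $\operatorname{prec}_Q((u+h)^2)$. Therefore
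$$\operatorname{prec}_{Q'}(u^2)\ge\operatorname{prec}_Q((u+h)^2)-h/u.$$
If $v_Q(S)=0$, then $u\le h$ and this inequality is trivial.

Integrate against $2u\,du$, substitute $s=u+h$, and use $\operatorname{prec}_Q\le1$:
$$
\Phi_{Q'}\ge\int_h^r\operatorname{prec}_Q(s^2)\,2(s-h)\,ds-2h(r-h)\ge\Phi_Q-h^2-4h(r-h).\qquad∎
$$

*Proof of Theorem 4(a).* Let $h=H(P,\hat P)$ and $\hat\pi=\pi_{\hat P}$. The bound is trivial unless $h<\sqrt\pi/8$. In that case $h\le\sqrt{\hat\pi}\le\sqrt\pi+h$ and $\hat\pi\le2\pi$.

Let $x^*$ be optimal under $P$, and let $\hat x$ be the learned router. Apply Lemma 2 from $P$ to $\hat P$, and then Lemma 1(ii) under $\hat P$. This gives
$$\Phi_{\hat P}(\hat x)+\varepsilon\hat\pi\ge\Phi_{\hat P}(x^*)\ge\Phi_P(x^*)-4h\sqrt\pi+3h^2.$$
By Lemma 2 from $\hat P$ to $P$, the learned system satisfies
$$\pi\,\mathrm{AP}\ge\Phi_{\hat P}(\hat x)-4h(\sqrt\pi+h)+3h^2.$$
Together these give $\pi\,\mathrm{AP}\ge\Phi_P(x^*)-8h\sqrt\pi-2\varepsilon\pi$.

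*Proof of (b).* There are at most $2K$ values of $(W,Z,Y)$. A value of probability $p>0$ and empirical frequency $\hat p$ contributes
$$E(\sqrt{\hat p}-\sqrt p)^2\le E(\hat p-p)^2/p\le1/n.$$
Hence $Eh\le\sqrt{2K/n}$. Apply (a) and Theorem 2, noting that $8\sqrt2<12$.

*Proof of (c).* We use Assouad's hypercube method [15]. Put $k=\lfloor(K-1)/2\rfloor$, so that $k\ge K/4$, and let $\delta=\sqrt{k/m}/32$.

The cell $W=0$ has mass $1-2\pi$, constant $Z$ and no fraud. On the cell $W=1$, the variable $Z$ is uniform on $\{1,\dots,2k\}$. For signs $\xi\in\{\pm1\}^k$, the values $2i-1$ and $2i$ have fraud rates $\frac12+\xi_i\delta$ and $\frac12-\xi_i\delta$.

The budget allows all of $W=1$ to be routed. The optimal curve $G^*$ thus dominates the curve $G$ of every system, and $G^*(q)=(\frac12+\delta)q$ for $q\le\pi$.

Two sign vectors that differ in one coordinate give sample laws with Kullback–Leibler divergence at most $n(2\pi/k)\,16\delta^2$. By Pinsker's inequality, their total variation distance is at most $4\delta\sqrt{m/k}=1/8$. Draw $\xi$ uniformly. Convexity of total variation then gives $E\,|E[\xi_i\mid\text{data}]|\le1/8$.

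For the learned system, let $\alpha_z(q)$ be the probability that a transaction with $W=1$ and $Z=z$ lies in the top fraction $q$. The law of $(W,Z)$ does not depend on $\xi$. So $\alpha_z(q)$ depends only on the data and the learner's own randomness, and
$$
EG(q)\le\frac q2+\frac{\delta\pi}k\sum_{i=1}^kE\big[\xi_i(\alpha_{2i-1}(q)-\alpha_{2i}(q))\big]\le\frac q2+\frac{\delta\pi}8.
$$
For $\pi/4\le q\le\pi$, it follows that $E(G^*-G)\ge\delta q/2$. Also $G^*+G\ge q/2$ on this range. By (1), the expected regret is at least
$$
\frac1{2\pi}\int_{\pi/4}^{\pi}\frac{(\delta q/2)(q/2)}{q^2}\,dq=\frac{3\delta}{32}\ge\frac1{700}\sqrt{\frac Km}.
$$
Some $\xi$ has regret at least this average. ∎

## 4 Discussion and remarks

If $W$ contains the XGBoost score and the gate output of [1], their architecture is one of our systems at every gate threshold. The router of Theorem 1 then has at least its AP for no more expected quantum time, on every distribution. Theorem 3 shows that the gain in AP can be arbitrarily close to 1, and that the saving in calls can be an arbitrarily large factor. It also shows that no other local priority recovers the optimum. Neither expert needs retraining: for binned scores, the method needs a contingency table and one linear program.

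These conclusions have four limits.

- **No benchmark is claimed.** We give no new AP figure for the European dataset. The separations are worst-case statements, and those in Theorem 3(b) and (c) use instances with small AP.
- **The constants are conservative.** With a few hundred frauds, as in that dataset, the bound in Theorem 4(b) is not numerically informative. It establishes the optimal rate.
- **The budget is an average.** The duration of an individual hardware call is unchanged.
- **Optimality is relative to the summary $W$ and the given experts.** The results apply to any costly expert and do not assert a quantum advantage.

## 5 Open questions and future outlook

The next step is to test program (7) against the gate of [1] on transaction data, using (3) to estimate how much AP each method leaves unused. Two theoretical questions remain. One is the minimax rate when the budget is much smaller than the prevalence. The other is how to keep the guarantees when fraud patterns drift and labels arrive late.
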